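\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=27truemm,bottom=21truemm,left=26truemm,right=26truemm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bm}{{\bf m}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gup}{G^{\rm up}}
\DeclareMathOperator{\wt}{wt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
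\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bott-Samelson varieties and generalized string polytopes]{Newton-Okounkov bodies of Bott-Samelson varieties are generalized string polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita identified the Newton-Okounkov bodies of a Bott-Samelson variety, for a highest term valuation, with generalized string polytopes, and deduced that they are rational polytopes. His proof depends on the theory of generalized Demazure modules and crystals due to Lakshmibai, Littelmann and Magyar. In this paper, we give a short proof which does not use that theory. It needs only the tensor product rule for crystals, two basic properties of upper global bases, and the representation theory of $\mathfrak{sl}_2$. Polytopality comes from the same crystal lemma as the main theorem.
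\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Newton-Okounkov bodies originate in \cite{O}, and their general theory is due to Kaveh-Khovanskii (\cite{KK}) and Lazarsfeld-Musta\c{t}\u{a} (\cite{LM}). Given a line bundle on a projective variety and a valuation on its function field, the values of sections form a graded semigroup, and the body is a slice of the closed cone over this semigroup. In the very ample case, finite generation of the semigroup leads to a toric degeneration (\cite{A}), but finite generation often fails. Representation theory provides cases where it holds. Kaveh (\cite{Kav}) realized string polytopes as Newton-Okounkov bodies of Schubert varieties, and Fujita (\cite{F}) extended this to Bott-Samelson varieties. Our aim is to give a short proof of Fujita's theorems.

Let us state them. Fix a connected, simply-connected semisimple group $G$ over $\C$, with simple roots indexed by $I$ and fundamental weights $\varpi_i$. A word $\bi = (i_1, \ldots, i_r) \in I^r$ and a vector $\bm \in \Z_{\ge 0}^r$ determine a Bott-Samelson variety $Z_\bi$, a line bundle $\cL_{\bi,\bm}$, a section $\tau_{\bi,\bm}$, and a highest term valuation $v_\bi$ (Section 2). They also determine a generalized Demazure crystal $\cB_{\bi,\bm} \subset \cB(m_1\varpi_{i_1}) \otimes \cdots \otimes \cB(m_r\varpi_{i_r})$, its generalized string parameterization $\Omega_\bi$, and a generalized string polytope $\Delta_{\bi,\bm}$ (Section 4). The upper global basis of $(V(m_1\varpi_{i_1}) \otimes \cdots \otimes V(m_r\varpi_{i_r}))^\ast$ gives sections $\Gup_{\bi,\bm}(b)$ of $\cL_{\bi,\bm}$ (Section 3).

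\begin{thm1}[{\cite[Theorem 1]{F}}]
The following hold for every word $\bi \in I^r$ and every $\bm \in \Z_{\ge 0}^r$.
\begin{enumerate}
\item[{\rm (1)}] The sections $\Gup_{\bi,\bm}(b)$, $b \in \cB_{\bi,\bm}$, are a basis of $H^0(Z_\bi, \cL_{\bi,\bm})$.
\item[{\rm (2)}] $v_\bi(\Gup_{\bi,\bm}(b)/\tau_{\bi,\bm}) = -\Omega_\bi(b)$ for $b \in \cB_{\bi,\bm}$.
\item[{\rm (3)}] $\Delta(Z_\bi, \cL_{\bi,\bm}, v_\bi, \tau_{\bi,\bm}) = -\Delta_{\bi,\bm}$.
\end{enumerate}
\end{thm1}

\begin{cor1}[\cite{F}]
The body in {\rm (3)} is a rational convex polytope, and its semigroup is finitely generated.
\end{cor1}

For a reduced word, a second chart of $Z_\bi$ gives a valuation $v'_\bi$, which goes with a section $\tau'_{\bi,\bm}$, a parameterization $\Omega'_\bi$, and a set $\Delta'_{\bi,\bm}$ (Section 6).

\begin{thm2}[{\cite[Theorem 2]{F}}]
The following hold for every reduced word $\bi \in I^r$ and every $\bm \in \Z_{\ge 0}^r$.
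\begin{enumerate}
\item[{\rm (1)}] $v'_\bi(\Gup_{\bi,\bm}(b)/\tau'_{\bi,\bm}) = -\Omega'_\bi(b)$ for $b \in \cB_{\bi,\bm}$, and $\Delta(Z_\bi, \cL_{\bi,\bm}, v'_\bi, \tau'_{\bi,\bm}) = -\Delta'_{\bi,\bm}$.
\item[{\rm (2)}] $\Delta_{\bi,\bm} = A\Delta'_{\bi,\bm} + A'\bm$ for explicit unimodular matrices $A, A'$ depending only on $\bi$.
\item[{\rm (3)}] The body in {\rm (1)} is a rational convex polytope.
\end{enumerate}
\end{thm2}

The argument in \cite{F}, which is the only proof known to us, has three parts. A computation of valuations shows that the sections in Theorem 1 are linearly independent. To see that they span, and even to define $\Omega_\bi$, one then appeals to Lakshmibai-Littelmann-Magyar (\cite{LLM}), whose results on $H^0(Z_\bi, \cL_{\bi,\bm})$ and $\cB_{\bi,\bm}$ are obtained through the path model and standard monomial theory. Finally, polytopality requires a separate study of $\Omega_\bi$ in \cite[\S\S 5.2 and Appendix A]{F}.

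We keep the first part, in the form of one Taylor expansion, and replace the other two. The main observation is that raising a tensor product of crystal elements to the top of its string also raises the first factor to the top of its own string. This gives a projection which deletes the last letter of $\bi$ (Lemma \ref{projection}). Both the string property of $\cB_{\bi,\bm}$ and the piecewise-linearity of $\Omega_\bi(\cB_{\bi,\bm})$ follow from it by induction. The spanning statement then reduces to counting lowest weight vectors for one copy of $\mathfrak{sl}_2$. We use no theorem on Demazure modules or Demazure crystals, no character formula, and no cohomology vanishing. The description of $H^0(Z_\bi, \cL_{\bi,\bm})$ in \cite{LLM} becomes a consequence (Remark \ref{LLM}).

Finally, let us say which ideas come from earlier work. The computation of valuations by Chevalley generators is Kaveh's (\cite{Kav}). The choice of basis, and the use of convexity to pass from a union of polytopes to a polytope, are Fujita's. The map $\kappa$ in Lemma \ref{projection} is a finite version of Kashiwara's embedding (\cite{Kas3}). The same splitting of a weight, and the recursion \eqref{recursion}, are used in \cite[Section 1]{Lit} and \cite[Appendix A]{F} to find inequalities. For ordinary Demazure crystals, the string property is due to Kashiwara (\cite{Kas3}); Ryom-Hansen reproved it with the $\ast$-involution (\cite{R1}), and combined it with filtrations and derived functors to compute rank one induction (\cite{R2}), a strategy which goes back to Demazure. Our counting argument is an elementary relative of the latter.

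\section{Newton-Okounkov bodies}

\subsection{Basic definitions}

For a nonzero $f \in \C[t_1, \ldots, t_r]$, let $t^\ba$ be its largest monomial in the lexicographic order with $t_1 > \cdots > t_r$, and set $v(f) := -\ba$. The rule $v(f/g) := v(f) - v(g)$ extends this to the {\it highest term valuation} on $\C(t_1, \ldots, t_r)$. Polynomials with distinct values are linearly independent, and any nonzero linear combination of them takes one of these values.

For $S \subset \Z_{>0} \times \Z^r$, the {\it cone} of $S$ is the closure of $\R_{>0}S$, and the {\it body} of $S$ is the set of $\ba \in \R^r$ such that $(1, \ba)$ lies in the cone. Let $\cL$ be a line bundle on a projective variety $X$ with function field $\C(t_1, \ldots, t_r)$, and $\tau$ a nonzero section. The {\it Newton-Okounkov body} $\Delta(X, \cL, v, \tau)$ is the body of the semigroup
\[
S(X, \cL, v, \tau) := \{(k, v(\sigma/\tau^k)) \mid k > 0,\ 0 \neq \sigma \in H^0(X, \cL^{\otimes k})\}.
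\]

\subsection{Bott-Samelson varieties}

Let $B \subset G$ be a Borel subgroup, $P_i \supset B$ the minimal parabolic subgroups, $\alpha_i$ the simple roots, and $E_i, F_i, h_i$ the Chevalley generators. We write $E_i^{(a)} := E_i^a/a!$ and $F_i^{(a)} := F_i^a/a!$. For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$.

Fix $\bi$ and $\bm$, and put $\lambda_s := m_s\varpi_{i_s}$. The {\it Bott-Samelson variety} $Z_\bi$ is the smooth projective variety $(P_{i_1} \times \cdots \times P_{i_r})/B^r$. The sections of $\cL_{\bi,\bm}$ are the regular functions $\sigma$ on $P_{i_1} \times \cdots \times P_{i_r}$ such that
\[
\sigma(p_1g_1,\ g_1^{-1}p_2g_2,\ \ldots,\ g_{r-1}^{-1}p_rg_r) = \lambda_1(g_1) \cdots \lambda_r(g_r)\,\sigma(p_1, \ldots, p_r) \qquad (g_s \in B);
\]
the left-hand side displays the action of $B^r$. We have $\cL_{\bi,\bm}^{\otimes k} = \cL_{\bi,k\bm}$. The space $H^0(Z_\bi, \cL_{\bi,\bm})$ is a finite-dimensional $P_{i_1}$-module by $(p\sigma)(p_1, \ldots, p_r) := \sigma(p^{-1}p_1, p_2, \ldots, p_r)$. For the empty word, it is the trivial $B$-module $\C$.

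Set $V := V(\lambda_1) \otimes \cdots \otimes V(\lambda_r)$, and define a $P_{i_1}$-homomorphism $\Psi^\ast \colon V^\ast \to H^0(Z_\bi, \cL_{\bi,\bm})$ by
\[
(\Psi^\ast\xi)(p_1, \ldots, p_r) := \xi(p_1v_{\lambda_1} \otimes p_1p_2v_{\lambda_2} \otimes \cdots \otimes p_1 \cdots p_rv_{\lambda_r}).
\]
We do not assume that it is surjective. The section $\tau_{\bi,\bm}$ is the image of the lowest weight vector of $V^\ast$ which takes the value $1$ on $v_{\lambda_1} \otimes \cdots \otimes v_{\lambda_r}$.

\subsection{Highest term valuations}

The points $(\exp(t_1F_{i_1}), \ldots, \exp(t_rF_{i_r}))$ form a dense open chart $\C^r \subset Z_\bi$, and $v_\bi$ is the highest term valuation in these coordinates. Let $\sigma[t] \in \C[t_1, \ldots, t_r]$ be the value of a section $\sigma$ at such a point; it determines $\sigma$. By weights, $\tau_{\bi,\bm}[t] = 1$. Hence $\sigma/\tau_{\bi,\bm}^k = \sigma[t]$ for every section $\sigma$ of $\cL_{\bi,k\bm}$.

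A subscript $>s$ means that the first $s$ entries of a sequence are deleted. Define the restriction
\[
\rho \colon H^0(Z_\bi, \cL_{\bi,\bm}) \to H^0(Z_{\bi_{>1}}, \cL_{\bi_{>1},\bm_{>1}}), \qquad (\rho\sigma)(p_2, \ldots, p_r) := \sigma(1, p_2, \ldots, p_r).
\]
The transformation law of sections gives $\rho(g\sigma) = \lambda_1(g)^{-1}g\rho(\sigma)$ for $g \in B$. Thus, for $i = i_1$,
\begin{equation}\label{equivariance}
\rho E_i = E_i\rho, \qquad \rho h_i = (h_i - m_1)\rho.
\end{equation}
Since $\sigma(\exp(t_1F_i), p_2, \ldots, p_r) = (\exp(-t_1F_i)\sigma)(1, p_2, \ldots, p_r)$, we also have
\begin{equation}\label{Taylor}
\sigma[t_1, \ldots, t_r] = \sum_{a \ge 0} (-t_1)^a\,\rho(F_i^{(a)}\sigma)[t_2, \ldots, t_r].
\end{equation}

\section{Crystal bases and upper global bases}

This section lists all the facts about quantum groups that we use.

Let $\cB(\lambda)$ be the crystal of $V(\lambda)$ (\cite{Kas1}). It is generated from its highest element $b_\lambda$ by the operators $\tf_i$, and the connected component of $b_\lambda \otimes b_\mu$ in $\cB(\lambda) \otimes \cB(\mu)$ is isomorphic to $\cB(\lambda + \mu)$. A tensor product of such crystals is partitioned into {\it $i$-strings}, the connected components for $\te_i, \tf_i$. The numbers $\ve_i(b)$ and $\varphi_i(b)$ are the distances from $b$ to the top and to the bottom of its $i$-string, and $\varphi_i(b) - \ve_i(b) = \langle \wt b, h_i \rangle$. We denote the top by $\te_i^{\max}b$ and the bottom by $\tf_i^{\max}b$.

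The {\it tensor product rule} says that $\te_i$ acts on the first factor of $x \otimes y$ if $\varphi_i(x) \ge \ve_i(y)$, that $\tf_i$ does so if $\varphi_i(x) > \ve_i(y)$, and that otherwise they act on the second factor. Therefore,
\begin{equation}\label{top}
\te_i^{\max}(x \otimes y) = \te_i^{\max}x \otimes \te_i^{\,d}y, \qquad \ve_i(x \otimes y) = \ve_i(x) + d, \qquad \text{where } d := \max\{0, \ve_i(y) - \varphi_i(x)\}.
\end{equation}

Set $\cB := \cB(\lambda_1) \otimes \cdots \otimes \cB(\lambda_r)$. The crystal of $V^\ast = V(\lambda_r)^\ast \otimes \cdots \otimes V(\lambda_1)^\ast$ is $\{b^\ast \mid b \in \cB\}$ with the arrows reversed. As in \cite{F}, let $\{\Gup(b^\ast) \mid b \in \cB\}$ be the specialization at $q = 1$ of the upper global basis of this tensor product, obtained from the upper global bases of the factors by Lusztig's construction, with the normalization $\Gup(b_\lambda^\ast)(v_\lambda) = 1$. The vector $\Gup(b^\ast)$ has weight $-\wt b$, and the following hold.

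\begin{enumerate}
\item[(G1)] (\cite[\S\S 5.1 and Proposition 5.3.1]{Kas2}) The vector $F_i^{(a)}\Gup(b^\ast)$ equals $\Gup((\te_i^{\max}b)^\ast)$ for $a = \ve_i(b)$, and vanishes for $a > \ve_i(b)$. The vector $E_i^{(a)}\Gup(b^\ast)$ equals $\Gup((\tf_i^{\max}b)^\ast)$ for $a = \varphi_i(b)$, and vanishes for $a > \varphi_i(b)$.
\item[(G2)] (The triangularity in the construction; \cite[\S\S 27.3]{Lus}) For $b_1 \in \cB(\lambda_1)$ and $c \in \cB(\lambda_2) \otimes \cdots \otimes \cB(\lambda_r)$, the difference $\Gup((b_1 \otimes c)^\ast) - \Gup(c^\ast) \otimes \Gup(b_1^\ast)$ is a sum of tensors whose factor in $V(\lambda_1)^\ast$ has weight strictly higher than $-\wt b_1$.
\end{enumerate}

For $b \in \cB$, we set $\Gup_{\bi,\bm}(b) := \Psi^\ast\Gup(b^\ast)$, and abbreviate it to $\sigma_b$. Since $\Psi^\ast$ is $P_{i_1}$-equivariant, the sections $\sigma_b$ satisfy (G1) for $F_{i_1}$ and for all the $E_i$. A vector of $V(\lambda_1)^\ast$ of weight higher than $-\lambda_1$ kills $v_{\lambda_1}$, so (G2) gives
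\begin{equation}\label{restrict}
\rho(\sigma_{b_{\lambda_1} \otimes c}) = \sigma_c.
\end{equation}

\section{String polytopes for generalized Demazure crystals}

\subsection{Basic definitions}

For the sake of induction, $\bl = (\lambda_1, \ldots, \lambda_r)$ may be any sequence of dominant weights in this section. When $\lambda_s = m_s\varpi_{i_s}$, we replace the subscript $\bl$ by $\bm$.

\begin{defi}\label{ascent}
Let $\cB_{\bi,\bl}$ be the set of $b \in \cB$ for which the following $r$ steps can be carried out, starting from $b(1) := b$:
\[
\te_{i_s}^{\max}b(s) = b_{\lambda_s} \otimes b(s+1) \quad (1 \le s < r), \qquad \te_{i_r}^{\max}b(r) = b_{\lambda_r}.
\]
The {\it generalized string parameterization} of such $b$ is $\Omega_\bi(b) := (\ve_{i_1}(b(1)), \ldots, \ve_{i_r}(b(r)))$. For the empty word, we take the one-element crystal $\cB(0)$. The {\it generalized string polytope} $\Delta_{\bi,\bm}$ is the body of
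\[
\cS_{\bi,\bm} := \{(k, \Omega_\bi(b)) \mid k > 0,\ b \in \cB_{\bi,k\bm}\}.
\]
\end{defi}

Corollary \ref{agree} below shows that $\cB_{\bi,\bm}$ is the generalized Demazure crystal used in \cite{LLM} and \cite{F}. The map $\Omega_\bi$ is injective, because the steps can be reversed. Moreover, \eqref{top} gives the following description.
\begin{equation}\label{strings}
\parbox{0.86\textwidth}{The set $\cB_{\bi,\bl}$ is a disjoint union of $i_1$-strings, one for each $c \in \cB_{\bi_{>1},\bl_{>1}}$ with $\ve_{i_1}(c) \le \langle \lambda_1, h_{i_1} \rangle$. This string has top $b_{\lambda_1} \otimes c$, and has $\langle \lambda_1 + \wt c, h_{i_1} \rangle + 1$ elements.}
\end{equation}

\subsection{Deleting the last letter}

Assume that $r \ge 2$, and put $j := i_r$ and $m := \langle \lambda_r, h_j \rangle$. Let $Y \subset \cB(m\varpi_j)$ be the $j$-string of $b_{m\varpi_j}$. By weights, $\ve_i$ vanishes on $Y$ for $i \neq j$. Put $\nu := N\sum_{i \neq j}\varpi_i$, where $N > 2|\cB(\lambda_r)|$ is so large that $\mu := \nu + m\varpi_j - \lambda_r$ is dominant.

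The map $c \mapsto c \otimes b_\mu$ on $\cB(\lambda_r)$ commutes with every $\te_i$. The components of $b_{\lambda_r} \otimes b_\mu$ and of $b_\nu \otimes b_{m\varpi_j}$ are isomorphic, so we obtain an injection
\[
\kappa \colon \cB(\lambda_r) \hookrightarrow \cB(\nu) \otimes \cB(m\varpi_j), \qquad \kappa(b_{\lambda_r}) = b_\nu \otimes b_{m\varpi_j},
\]
which commutes with every $\te_i$. Hence $\kappa$ preserves $\ve_i$, and $\kappa(\tf_ic) = \tf_i\kappa(c)$ whenever $\tf_ic \neq 0$.

The image of $\kappa$ lies in $\cB(\nu) \otimes Y$. Indeed, each $\kappa(c)$ is reached from $b_\nu \otimes b_{m\varpi_j}$ by fewer than $|\cB(\lambda_r)|$ lowering operators. Along the way, the first factor $x$ satisfies $\varphi_i(x) \ge \langle \wt x, h_i \rangle > 0$ for $i \neq j$, so only $\tf_j$ ever acts on the second factor.

We extend $\kappa$ to $\cB(\lambda_s) \otimes \cdots \otimes \cB(\lambda_r)$ by the identity on the other factors. By the tensor product rule, it still commutes with every $\te_i$. Write $\kappa(b) = \pi(b) \otimes y$ with $y \in Y$. Then \eqref{top} gives
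\begin{equation}\label{key}
\pi(\te_i^{\max}b) = \te_i^{\max}\pi(b) \qquad \text{for all } i \in I.
\end{equation}

\begin{lem}\label{projection}
Let $\cB'$ be the set of Definition \ref{ascent} for the word $(i_1, \ldots, i_{r-1})$ and the weights $(\lambda_1, \ldots, \lambda_{r-2}, \lambda_{r-1} + \nu)$, where $b_{\lambda_{r-1} + \nu}$ is identified with $b_{\lambda_{r-1}} \otimes b_\nu$. An element $b \in \cB$ belongs to $\cB_{\bi,\bl}$ if and only if $x := \pi(b)$ belongs to $\cB'$. In this case, $\pi(b(s)) = x(s)$ for $1 \le s \le r$, where $x(r) := b_\nu$.
\end{lem}

\begin{proof}
The map $\pi$ does not change the first $r-1$ factors. By \eqref{key}, the first $r-1$ steps can therefore be carried out for $b$ if and only if they can be carried out for $x \in \cB(\lambda_1) \otimes \cdots \otimes \cB(\lambda_{r-1}) \otimes \cB(\nu)$, and then $\pi(b(s)) = x(s)$ for $s \le r$. Since $\varphi_j(b_\nu) = 0$, the $j$-string of $\kappa(b_{\lambda_r})$ is $b_\nu \otimes Y$. Hence the last condition $\te_j^{\max}b(r) = b_{\lambda_r}$ is equivalent to $x(r) = b_\nu$. Together, these conditions on $x$ say that $x \in \cB'$.
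\end{proof}

\subsection{Some properties}

We call a function {\it piecewise-linear} if it is built from linear forms with integer coefficients by sums, differences, maxima and minima.

\begin{prop}\label{properties}
Let $i \in I$.
\begin{enumerate}
\item[{\rm (1)}] {\rm (String property)} If $b \in \cB_{\bi,\bl}$ and $\ve_i(b) > 0$, then the whole $i$-string of $b$ lies in $\cB_{\bi,\bl}$.
\item[{\rm (2)}] There is a piecewise-linear function $\psi_{\bi,i}$ such that $\ve_i(b) = \psi_{\bi,i}(\lambda_1, \ldots, \lambda_{r-1}, \Omega_\bi(b))$ for all $\bl$ and all $b \in \cB_{\bi,\bl}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r$, the case $r = 0$ being trivial. If $r = 1$, then $\cB_{\bi,\bl}$ is one $i_1$-string, on which $\ve_i = \delta_{i,i_1}\Omega_\bi$; so both assertions hold. Let $r \ge 2$, and write $\kappa(b) = x \otimes y$ for $b \in \cB_{\bi,\bl}$.

(1) Let $b'$ lie in the $i$-string of $b$. By Lemma \ref{projection}, we must show that $\pi(b') \in \cB'$. By \eqref{key}, $\pi(b')$ lies in the $i$-string of $x \in \cB'$, so we are done by induction if $\ve_i(x) > 0$. Suppose that $\ve_i(x) = 0$. Since $\ve_i(x \otimes y) > 0$, equation \eqref{top} shows that the top of the string of $x \otimes y$ is $x \otimes y_0$ with $\ve_i(y_0) = \varphi_i(x)$. From there on, $\tf_i$ acts only on the second factor. Hence $\pi(b') = x \in \cB'$.

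(2) Let $\ba$ and $\ba'$ be the parameterizations of $b$ and $x$. Write $\kappa(b(s)) = x(s) \otimes y(s)$, and set $d_s := \ve_j(y(s))$; then $d_r = a_r$. For $s < r$, the element $x(s) \otimes y(s)$ is obtained by applying $\tf_{i_s}^{a_s}$ to the top $z \otimes y(s+1)$ of its $i_s$-string, where $z := b_{\lambda_s} \otimes x(s+1)$. Exactly $a'_s$ of these operators act on the first factor. If $i_s \neq j$, then all of them do, so $(a'_s, d_s) = (a_s, d_{s+1})$. If $i_s = j$, then $\varphi_j(z) = \langle \wt z, h_j \rangle \ge d_{s+1}$, and the tensor product rule gives
\begin{equation}\label{recursion}
a'_s = \min\{a_s,\ \langle \wt z, h_j \rangle - d_{s+1}\}, \qquad d_s = d_{s+1} + a_s - a'_s.
\end{equation}
Here $\wt z = \nu + \sum_{s \le l < r}\lambda_l - \sum_{s < l < r}a'_l\alpha_{i_l}$, and $\langle \nu, h_j \rangle = 0$. By descending induction on $s$, it follows that $\ba'$, $d_1$ and $\langle \wt x, h_j \rangle$ are piecewise-linear functions of $(\lambda_1, \ldots, \lambda_{r-1}, \ba)$, which involve neither $\lambda_r$ nor $N$. By induction on $r$, each $\ve_i(x)$ is a piecewise-linear function of $(\lambda_1, \ldots, \lambda_{r-2}, \ba')$. It remains to note that, by \eqref{top},
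\[
\ve_i(b) = \ve_i(x) \quad (i \neq j), \qquad \ve_j(b) = \max\{\ve_j(x),\ d_1 - \langle \wt x, h_j \rangle\}. \qedhere
\]
\end{proof}

\begin{cor}\label{agree}
The set $\cB_{\bi,\bl}$ consists of all the nonzero elements $\tf_{i_1}^{a_1}(b_{\lambda_1} \otimes \tf_{i_2}^{a_2}(b_{\lambda_2} \otimes \cdots \otimes \tf_{i_r}^{a_r}b_{\lambda_r}))$.
\end{cor}

\begin{proof}
Every element of $\cB_{\bi,\bl}$ has this form. For the converse, it suffices by induction to show that the $i_1$-string of $b_{\lambda_1} \otimes c$ lies in $\cB_{\bi,\bl}$ for every $c \in \cB_{\bi_{>1},\bl_{>1}}$. Its top is $b_{\lambda_1} \otimes \te_{i_1}^{\,d}c$ for some $d$, and $\te_{i_1}^{\,d}c \in \cB_{\bi_{>1},\bl_{>1}}$ by the string property.
\end{proof}

\begin{cor}\label{union}
The cone $\cC_{\bi,\bm}$ of $\cS_{\bi,\bm}$ is a finite union of rational convex polyhedral cones. It meets $\{0\} \times \R^r$ only at the origin, and its nonzero lattice points are exactly the elements of $\cS_{\bi,\bm}$.
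\end{cor}

\begin{proof}
Let $\cC \subset \R_{\ge 0} \times \R^r$ be the set of $(k, \ba)$ satisfying, for all $1 \le s \le r$,
\[
\psi_{\bi_{>s},i_s}(k\lambda_{s+1}, \ldots, k\lambda_{r-1}, \ba_{>s}) \le km_s, \qquad
0 \le a_s \le \Big\langle k\sum_{l \ge s}\lambda_l - \sum_{l > s}a_l\alpha_{i_l},\ h_{i_s} \Big\rangle.
\]
This is a finite union of rational convex polyhedral cones, and $k = 0$ forces $a_r = \cdots = a_1 = 0$. By \eqref{strings} and Proposition \ref{properties} (2), applied for $s = r, \ldots, 1$, its lattice points with $k > 0$ are the elements of $\cS_{\bi,\bm}$. Since rational points are dense in a rational polyhedral cone, we conclude that $\cC = \cC_{\bi,\bm}$.
\end{proof}

\section{Main result}

We return to $\lambda_s = m_s\varpi_{i_s}$. The following gives parts (1) and (2) of Theorem 1.

\begin{thm}\label{main}
The sections $\sigma_b$, $b \in \cB_{\bi,\bm}$, are a basis of $H^0(Z_\bi, \cL_{\bi,\bm})$, and the highest term of $\sigma_b[t]$ is $\pm t^{\Omega_\bi(b)}$.
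\end{thm}

We first deduce part (3) of Theorem 1 and the Corollary.

\begin{cor}\label{polytope}
We have $S(Z_\bi, \cL_{\bi,\bm}, v_\bi, \tau_{\bi,\bm}) = \{(k, -\ba) \mid (k, \ba) \in \cS_{\bi,\bm}\}$, and this semigroup is finitely generated. Moreover, $\Delta_{\bi,\bm} = -\Delta(Z_\bi, \cL_{\bi,\bm}, v_\bi, \tau_{\bi,\bm})$ is a rational convex polytope whose set of lattice points is $\Omega_\bi(\cB_{\bi,\bm})$.
\end{cor}

\begin{proof}
Theorem \ref{main}, applied to $k\bm$, gives a basis of $H^0(Z_\bi, \cL_{\bi,k\bm})$ with the distinct values $-\Omega_\bi(b)$, $b \in \cB_{\bi,k\bm}$. This proves the equality of semigroups, and hence that of bodies. In particular, $\cS_{\bi,\bm}$ is a semigroup, so $\cC_{\bi,\bm}$ is convex. It is then generated by the generators of the finitely many cones in Corollary \ref{union}, and so is a rational convex polyhedral cone. The remaining assertions follow from Corollary \ref{union} and Gordan's lemma.
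\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $r$, the case $r = 0$ being trivial. Put $i := i_1$ and $H := H^0(Z_\bi, \cL_{\bi,\bm})$.

{\it Step 1: highest terms.} Let $b \in \cB_{\bi,\bm}$, so that $\te_i^{\max}b = b_{\lambda_1} \otimes b(2)$. By \eqref{Taylor}, (G1) and \eqref{restrict},
\[
\sigma_b[t_1, \ldots, t_r] = (-t_1)^{\ve_i(b)}\,\sigma_{b(2)}[t_2, \ldots, t_r] + (\text{terms of lower degree in } t_1).
\]
By induction, the highest term is $\pm t^{\Omega_\bi(b)}$. Since $\Omega_\bi$ is injective, the sections $\sigma_b$, $b \in \cB_{\bi,\bm}$, are linearly independent.

{\it Step 2: the bound $\dim H \le |\cB_{\bi,\bm}|$.} Regard $H$ as a module over the copy of $\mathfrak{sl}_2$ spanned by $E_i, h_i, F_i$. For $n \ge 0$, set
\[
K_n := \{\sigma \in H \mid F_i\sigma = 0,\ h_i\sigma = -n\sigma\}, \qquad \text{so that} \qquad \dim H = \sum_{n \ge 0}(n+1)\dim K_n.
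\]
For $\sigma \in K_n$, equation \eqref{Taylor} reads $\sigma[t_1, \ldots, t_r] = (\rho\sigma)[t_2, \ldots, t_r]$. Hence $\rho$ is injective on $K_n$.

Take $0 \neq \sigma \in K_n$, and use the induction hypothesis to write $\rho\sigma = \sum_c \gamma_c\sigma_c$, where $c$ runs over a subset of $\cB_{\bi_{>1},\bm_{>1}}$ and all $\gamma_c$ are nonzero. We have $E_i^{n+1}\sigma = 0$. By \eqref{equivariance}, it follows that $E_i^{n+1}\rho\sigma = 0$, and that each $c$ in the sum satisfies
\[
\varphi_i(c) - \ve_i(c) = \langle \wt c, h_i \rangle = n - m_1.
\]
We claim that each such $c$ has $\ve_i(c) \le m_1$. Suppose instead that the maximum $d$ of the numbers $\ve_i(c)$ exceeds $m_1$. The maximum of the numbers $\varphi_i(c)$ is then $n' := d + n - m_1 > n$, and (G1) gives
\[
0 = E_i^{(n')}\rho\sigma = \sum_{c;\ \ve_i(c) = d}\gamma_c\,\sigma_{\tf_i^{n'}c}.
\]
The elements $\tf_i^{n'}c$ in this sum are distinct. Since $d > 0$, they belong to $\cB_{\bi_{>1},\bm_{>1}}$ by the string property. This contradicts linear independence, and proves the claim.

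Thus $\dim K_n$ is at most the number of $c \in \cB_{\bi_{>1},\bm_{>1}}$ with $\ve_i(c) \le m_1$ and $\langle \lambda_1 + \wt c, h_i \rangle = n$. By \eqref{strings}, this is the number of $i$-strings with $n+1$ elements in $\cB_{\bi,\bm}$. Multiplying by $n+1$ and summing over $n$, we obtain $\dim H \le |\cB_{\bi,\bm}|$. Together with Step 1, this proves the theorem.
\end{proof}

\begin{rem}\label{LLM}
Theorem \ref{main} shows that $\Psi^\ast$ is surjective. Its kernel consists of those $\xi$ for which all coefficients of $(\Psi^\ast\xi)[t]$ vanish. In other words, it is the annihilator of the {\it generalized Demazure module}
\[
V_{\bi,\bm} := \sum_{a_1, \ldots, a_r \ge 0}\C\,F_{i_1}^{(a_1)}(v_{\lambda_1} \otimes F_{i_2}^{(a_2)}(v_{\lambda_2} \otimes \cdots \otimes F_{i_r}^{(a_r)}v_{\lambda_r})) \subset V.
\]
Hence $H^0(Z_\bi, \cL_{\bi,\bm}) \simeq V_{\bi,\bm}^\ast$, and $V_{\bi,\bm}$ has character $\sum_{b \in \cB_{\bi,\bm}}e^{\wt b}$. These are the results of \cite{LLM} by which spanning is obtained in \cite{F}.
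\end{rem}

\section{The second valuation}

Let $\bi$ be a reduced word. Put $\dot{s}_i := \exp(E_i)\exp(-F_i)\exp(E_i)$, so that $\dot{s}_i\exp(tF_i) = \exp(-tE_i)\dot{s}_i$. The points $(\dot{s}_{i_1}\exp(t'_1F_{i_1}), \ldots, \dot{s}_{i_r}\exp(t'_rF_{i_r}))$ form another chart of $Z_\bi$. Let $v'_\bi$ be the highest term valuation in $t'_1, \ldots, t'_r$, and let $\sigma\{t'\}$ be the value of a section $\sigma$ at such a point.

Set $\dot{w}_s := \dot{s}_{i_1} \cdots \dot{s}_{i_s}$. Let $\xi_s \in V(\lambda_s)^\ast$ take the value $1$ on the extremal weight vector $\dot{w}_sv_{\lambda_s}$ and vanish on the other weight spaces, and let $\tau'_{\bi,\bm}$ be the image under $\Psi^\ast$ of the product of the $\xi_s$. For $b \in \cB_{\bi,\bm}$, set
\[
\Omega'_\bi(b) := (\varphi_{i_1}(b(1)), \ldots, \varphi_{i_r}(b(r))).
\]
Define $\cS'_{\bi,\bm}$ and $\Delta'_{\bi,\bm}$ as in Definition \ref{ascent}, with $\Omega'_\bi$ in place of $\Omega_\bi$.

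\begin{proof}[Proof of Theorem 2]
Write $\ba = \Omega_\bi(b)$ and $\ba' = \Omega'_\bi(b)$. Computing the length of the $i_s$-string of $b(s)$ from the weight of its top, we obtain
\[
a_s + a'_s = \Big\langle \sum_{l \ge s}\lambda_l - \sum_{l > s}a_l\alpha_{i_l},\ h_{i_s} \Big\rangle.
\]
That is, $M\ba + \ba' = D\bm$, where $M$ and $D$ are the upper unitriangular matrices with $M_{sl} = \langle \alpha_{i_l}, h_{i_s} \rangle$ and $D_{sl} = \delta_{i_s,i_l}$ for $s < l$. Put $A := -M^{-1}$ and $A' := M^{-1}D$. Then $\Omega'_\bi$ is injective, and the lattice automorphism $(k, \ba') \mapsto (k, A\ba' + kA'\bm)$ carries $\cS'_{\bi,\bm}$ onto $\cS_{\bi,\bm}$. This proves (2). By Corollary \ref{polytope}, it also shows that $\cS'_{\bi,\bm}$ is a finitely generated semigroup and that $\Delta'_{\bi,\bm}$ is a rational convex polytope. Hence (3) will follow from (1).

Since $\bi$ is reduced, the roots $\dot{w}_{l-1}\alpha_{i_l}$ are positive. The product of the first $s$ entries of a point of the chart therefore lies in $U\dot{w}_s$, where $U$ is the unipotent radical of $B$. Hence $\tau'_{\bi,\bm}\{t'\} = 1$, and $\sigma/(\tau'_{\bi,\bm})^k = \sigma\{t'\}$ for every section $\sigma$ of $\cL_{\bi,k\bm}$. With $i = i_1$, the analogue of \eqref{Taylor} is
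\[
\sigma\{t'_1, \ldots, t'_r\} = \sum_{a \ge 0}(t'_1)^a\,\rho(\dot{s}_i^{-1}E_i^{(a)}\sigma)\{t'_2, \ldots, t'_r\}.
\]
Take $\sigma = \sigma_b$, and put $b^- := \tf_i^{\max}b$. By (G1), the sum ends at $a = \varphi_i(b)$, where $E_i^{(a)}\sigma_b = \sigma_{b^-}$. This vector is killed by $E_i$ and has $h_i$-weight $n := \ve_i(b^-)$. By $\mathfrak{sl}_2$-theory and (G1),
\[
\dot{s}_i^{-1}\sigma_{b^-} = \pm F_i^{(n)}\sigma_{b^-} = \pm\sigma_{b_{\lambda_1} \otimes b(2)}.
\]
Now \eqref{restrict} and induction on $r$ show that the highest term of $\sigma_b\{t'\}$ is $\pm(t')^{\Omega'_\bi(b)}$. Thus, for every $k > 0$, the basis of $H^0(Z_\bi, \cL_{\bi,k\bm})$ in Theorem \ref{main} has the distinct values $-\Omega'_\bi(b)$, $b \in \cB_{\bi,k\bm}$. This proves (1).
\end{proof}

\end{document}
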